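\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{Similar Donuts After All? Exact Bounds on the Photon Sphere and Shadow
of a Cosmological Black Hole Across a Pressure Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a pressure singularity in our recent past be read off the shadows of
distant black holes? It has been proposed that such an event removes the photon
orbits of a McVittie black hole and thereby alters its shadow. We decide the
question for general expansion histories. The null geodesic equations reduce
exactly to two first-order phase equations, which contain the Hubble rate $H$
but not its derivative. For a black hole of mass $m$ and any measurable $H(t)$
with $0\le H_-\le H\le H_+<1/(\sqrt{27}\,m)$, we prove that there is exactly one
dynamical photon sphere and we give optimal bounds on its radius. The shadow is
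a single disk, whose angular radius lies between the Schwarzschild--de Sitter
values for $H_-$ and $H_+$. For small enough $m$ the photon sphere also survives
bounces and Type III singularities, and we compute its leading displacement at a
pressure singularity in closed form. We also prove the angular diameter distance
formula for the shadow, with an explicit error that is independent of $\dot H$.
For a black hole of $10^{10}M_\odot$ at $z\simeq0.01$, a pressure singularity
changes the shadow by a fraction of order $10^{-10}$ at most, apart from its
effect on the distance--redshift relation.
\end{abstract}

\maketitle

\section{Introduction}

The Hubble constant inferred from the microwave background \cite{Planck} is
smaller than the one obtained from Cepheids \cite{Riess}. One suggested
explanation is a sudden change of physics about $10^8$ years ago
\cite{Marra,PS}, possibly caused by a pressure singularity \cite{OO1}. Odintsov
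and Oikonomou \cite{OO2} proposed to test this with black hole shadows (see also
\cite{OTR}). They argued that the circular photon orbits of a McVittie black hole
\cite{McV,KKM,Lake} are absent for some time before the singularity, and
conjectured that shadows at the corresponding redshift would look different. The
shadow itself was not calculated.

The obstacle to such a calculation is that the McVittie metric has no conserved
energy. Nolan \cite{Nolan} proved that, for non-constant $H$, photon orbits of
constant radius occur only in a two-parameter family of these spacetimes (see
\cite{Perez} for generalized McVittie metrics). For two classes of decreasing
$C^2$ Hubble rates he also constructed photon orbits that approach the radius $3m$
at late times. The shadow is known exactly for $H=0$ \cite{Synge} and for constant
$H$, by the work of Perlick, Tsupko and Bisnovatyi-Kogan \cite{PTB}. For variable
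$H$, the best results that we know are the approximation by the angular diameter
distance \cite{BT} and the matched asymptotic formula of Tsupko and
Bisnovatyi-Kogan \cite{TB}. These have no error bound, and they assume that the
expansion is negligible near the hole, which is just what is in doubt when the
pressure diverges. Time-dependent photon spheres have been studied as photon
surfaces \cite{CVE,MCS,GL}, through trapped rays in the Vaidya metric
\cite{Koga}, and quasi-locally \cite{DRR}. Images of other dynamical metrics have
been obtained by ray tracing \cite{NOSS}.

In this article we treat the photon sphere and the shadow of the McVittie metric
without assuming that $H$ is smooth, monotonic or slowly varying. The main tool
is the exact form (\ref{adler}) of the geodesic equations. It gives three results,
which to our knowledge are new. The first is the existence and uniqueness of the
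photon sphere, with the optimal bounds (\ref{Rbound}) and the response
(\ref{response}) to a singularity. The second is the uniqueness of the shadow
edge, with the optimal bounds (\ref{sandwich}). The third is the error estimate
(\ref{error}) for the shadow size. Together they replace the qualitative proposal
of \cite{OO2} by a quantitative answer, which is negative: the photon sphere
persists, and the singularity acts on the shadow essentially as it does on any
standard ruler.

Our choice of variables was suggested by a remark in \cite{TB}, that for constant
$H$ the shadow angle is Synge's angle plus a constant. The fixed point and
invariant cone arguments used below are standard methods of hyperbolic dynamics.

\section{Trapped Photon Orbits of McVittie Black Holes and Cosmological
Singularities}

We first recall the four types of finite-time singularity \cite{NOT}. If the scale
factor $a(t)$ contains a non-smooth term $|t-t_s|^\eta$, they arise as follows.
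\begin{itemize}
\item Type I, for $\eta<0$: the scale factor, density and pressure all diverge.
\item Type II, for $1<\eta<2$: both $a$ and $H=\dot a/a$ are continuous, but
$\dot H$ and the pressure diverge. This is the pressure singularity
\cite{Barrow}, which geodesics of the homogeneous background can cross \cite{FL}.
\item Type III, for $0<\eta<1$: the scale factor is finite, and $H$ diverges but
is integrable.
\item Type IV, for $\eta>2$: only higher derivatives of $H$ diverge.
\end{itemize}
To include the last three types we require only that $H$ be locally integrable.
Differential equations are understood to hold almost everywhere, for absolutely
continuous functions. Their right-hand sides will be smooth in the unknowns, so
solutions are unique and depend differentiably on their initial data.

With $G=c=1$, the spatially flat McVittie metric of constant mass $m$ is
\begin{equation}\label{metric}
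ds^2=-\left(\frac{1-\mu}{1+\mu}\right)^2dt^2
+a^2(1+\mu)^4\left(dr^2+r^2d\Omega^2\right),\qquad \mu=\frac{m}{2ar}<1\,.
\end{equation}
In terms of the areal radius $R=ar(1+\mu)^2>2m$ we define
\begin{equation}
f=1-\frac{2m}{R},\qquad b=\frac{R}{\sqrt f},\qquad dx=\frac{dR}{f},\qquad
b_c=\sqrt{27}\,m,\qquad h(t)=b_cH(t)\,.
\end{equation}
Since $\sqrt f=(1-\mu)/(1+\mu)$ and $a(1+\mu)^2dr=dR/\sqrt f-HR\,dt$, the metric
becomes
\begin{equation}\label{optical}
ds^2=f\left[-dt^2+(dx-Hb\,dt)^2+b^2d\Omega^2\right].
\end{equation}
A dot will denote $d/dt$ and a prime $d/dx$. We shall need the identities
\begin{equation}\label{g}
g\equiv\frac{b'}{b}=\frac{R-3m}{R^2},\qquad g'=\frac{f\,(6m-R)}{R^3},\qquad
g'+g^2=\frac{m(2R-3m)}{R^4}>0\,.
\end{equation}

The criterion used in \cite{OO2} is the sign of $\chi=\nabla^\mu R\,\nabla_\mu R$,
which must be positive on an orbit of constant radius. For the metric
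(\ref{metric}) one has $\chi=f-H^2R^2$, which does not contain $\dot H$. The scale
factor considered there is, with the time scale $T$ restored,
\begin{equation}\label{example}
a(t)\propto1+|t/T|^\eta .
\end{equation}
For $\eta>1$ it has $H(0)=0$, so at each $R>2m$ we have $\chi>0$ for all times
close to the singularity.\footnote{The expression for $\chi$ in \cite{OO2} has
$m/a(t)$ in place of the constant mass. Also, the value $\eta=5/2$ plotted there
belongs to Type IV.} Moreover, orbits of constant radius are absent for almost all
regular expansion histories too \cite{Nolan}. The shadow is governed instead by
rays that keep circling the hole while their radius varies.

Consider a ray in the equatorial plane, with angular momentum $L\ge0$ and momentum
$p$ conjugate to $x$. By (\ref{optical}) its motion in $t$ is generated by the
Hamiltonian $\omega+Hbp$, where $\omega=\sqrt{p^2+L^2/b^2}$. Let $\psi\in[0,\pi]$
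be the angle between the ray and the outward radial direction, as measured by a
comoving observer, so that $\cos\psi=p/\omega$ and $\cot\psi=bp/L$. This observer
sees the ray arrive at an angular distance $\psi$ from the center of the hole.
Hamilton's equations give $d(bp)/dt=b'\omega$, in which $H$ has cancelled. Hence
\begin{equation}\label{flow}
\dot x=\cos\psi+Hb,\qquad \dot\psi=-g\sin\psi,\qquad
\dot\varphi=\frac{\sin\psi}{b}\,.
\end{equation}
For non-radial rays we also put $\cos\psi=\tanh w$, which gives
\begin{equation}\label{xw}
\dot x=\tanh w+Hb,\qquad \dot w=g\,.
\end{equation}

Because $R^3-27m^2(R-2m)=(R-3m)^2(R+6m)$, we can define an angle
$\sigma\in(-\pi/2,\pi/2)$ and a rate $\kappa$ by
\begin{equation}\label{sigma}
\cos\sigma=\frac{b_c}{b},\qquad \sin\sigma=\frac{(R-3m)\sqrt{R+6m}}{R^{3/2}},
\qquad \kappa=\frac{1}{\sqrt{R(R+6m)}}<\frac1{4m}\,.
\end{equation}
Then $g=\kappa\sin\sigma$ and $\sigma'=\kappa\cos\sigma>0$. The angle
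$\alpha_0(R)=\pi/2-\sigma$ is Synge's angular radius of the Schwarzschild shadow.
The inverse function is
\begin{equation}\label{inverse}
R(\sigma)=\frac{6m}{1+2\cos\left[(\pi+2\sigma)/3\right]}\,,
\end{equation}
as one checks with the triple angle formula. In particular $R(0)=3m$ and
$R(\pi/4)=6m$. With $\theta=\psi-\pi/2$, Eqs.~(\ref{flow}) read
\begin{equation}\label{st}
\dot\sigma=\kappa\,(h-\sin\theta\cos\sigma),\qquad
\dot\theta=-\kappa\sin\sigma\cos\theta\,.
\end{equation}
Adding and subtracting, we find that the phases $U=\theta+\sigma=\psi-\alpha_0(R)$
and $S=\theta-\sigma$ obey
\begin{equation}\label{adler}
\dot U=\kappa\,(h-\sin U),\qquad \dot S=-\kappa\,(h-\sin S)\,.
\end{equation}
These equations are exact. Each has the form of Adler's phase locking equation
\cite{Adler}, and they are coupled only through the positive factor $\kappa$. The
phase $U$ relaxes towards $\arcsin h$ forward in time, and $S$ does so backward in
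time.

We now state our assumption on the expansion. Let $H$ be given for all real $t$,
choose constants $H_-\le H_+$ with $b_c|H_\pm|<1$, and put
\begin{equation}
\gamma_\pm=\arcsin(b_cH_\pm),\qquad
n_\pm(t)=\frac{\sqrt{27}}{4}\max\{\pm(H-H_\pm),0\},\qquad
\beta_\pm=\gamma_\pm\pm\int_{-\infty}^{\infty}n_\pm\,dt\,.
\end{equation}
We assume that
\begin{equation}\label{hyp}
-\pi/2<\beta_-\le\beta_+<\pi/2\,,
\end{equation}
and write $\Delta=\beta_+-\beta_-$. If $H_-\le H\le H_+$, then
$\beta_\pm=\gamma_\pm$ and (\ref{hyp}) is automatic. The terms $n_\pm$ allow for
integrable spikes of $H$.

We call a ray \emph{past-trapped} if $(R,\psi)$ stays in a compact subset of
$(2m,\infty)\times(0,\pi)$ as $t\to-\infty$. Equivalently, its angular velocity
$\dot\varphi$ stays bounded away from zero. We call it \emph{trapped} if this holds
for $t\to+\infty$ as well. Our first result is the following.

\emph{Under the assumption (\ref{hyp}) a trapped ray exists, and every trapped ray
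satisfies at all times}
\begin{equation}\label{Rbound}
\frac{6m}{1+2\cos[(\pi-\Delta)/3]}\le R_{\rm ph}(t)\le
\frac{6m}{1+2\cos[(\pi+\Delta)/3]}\,.
\end{equation}
\emph{If $\Delta<\pi/2$, which is always so when $H\ge H_-\ge0$, the trapped ray is
unique up to rotations.}

The proof has three steps. Let
$I_\epsilon=[\beta_--\epsilon,\beta_++\epsilon]$, with $\epsilon\ge0$ so small that
$I_\epsilon\subset(-\pi/2,\pi/2)$. The square $U,S\in I_\epsilon$ is a compact
subset of $(2m,\infty)\times(0,\pi)$. From (\ref{adler}) and $\kappa<1/(4m)$ we have
\begin{equation}\label{ineq}
-n_-+\kappa(\sin\gamma_--\sin U)\le\dot U\le n_+-\kappa(\sin U-\sin\gamma_+)\,.
\end{equation}

(a) \emph{Given $t_a<t_b$ and $U_a,S_b\in[\gamma_--\epsilon,\gamma_++\epsilon]$,
there is a ray with $U(t_a)=U_a$, $S(t_b)=S_b$ and $U,S\in I_\epsilon$ on
$[t_a,t_b]$.} Take any continuous function $\sigma(t)$ with
$|\sigma|\le\Delta/2+\epsilon$ and insert it in $\kappa$. Solve the first of
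Eqs.~(\ref{adler}) forward from $U_a$ and the second backward from $S_b$. By
(\ref{ineq}), $\dot U\le n_+$ while $\gamma_+\le U\le\pi/2$, and $\dot U\ge-n_-$
while $-\pi/2\le U\le\gamma_-$. Thus $U$ stays in $I_\epsilon$. So does $S$, which
obeys the same equation in reversed time. The map $\sigma\mapsto(U-S)/2$ therefore
sends a closed ball of $C[t_a,t_b]$ into itself. It is continuous by Gronwall's
inequality, and its image is equicontinuous because
$|\dot U|,|\dot S|\le(1+|h|)/(4m)$. Schauder's theorem gives a fixed point, which
is the required ray.

Letting $t_a\to-\infty$ and $t_b\to\infty$, the Arzel\`a--Ascoli theorem gives a
ray that stays in the square for all times. This proves existence.

(b) \emph{Every past-trapped ray satisfies at all times}
\begin{equation}\label{Ubound}
\beta_-\le U\le\beta_+\,.
\end{equation}
Suppose that $U(t_0)>\beta_+$. Put $V=\min(U,\pi/2)$ and
$\delta=V(t_0)-\beta_+>0$. Wherever $V\ge\gamma_+$ we have $\dot V\le n_+$, so
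$V\ge\gamma_++\delta$ for all $t\le t_0$. The rate $\kappa$ is bounded below on
this part of the ray. By (\ref{ineq}) there is then a constant $c_1>0$ with
$\dot V\le n_+-c_1$ on the set $E=\{t\le t_0:U<\pi/2\}$. As $V$ is bounded, $E$ has
finite measure. At all other times $t\le t_0$ we have $\sigma\ge\pi/2-\theta$, so
that $\dot\theta\le-\kappa\cos^2\theta$, which is negative and bounded away from
zero. Since $|\dot\theta|\le1/(4m)$ on $E$, the angle $\theta$ would be unbounded,
which is impossible. The lower bound follows in the same way with the signs
reversed.

By time reversal, a trapped ray also has $\beta_-\le S\le\beta_+$. Hence
$|\sigma|\le\Delta/2$, which by (\ref{inverse}) is (\ref{Rbound}).

(c) \emph{Let $\Delta+2\epsilon<\pi/2$. If two distinct solutions of (\ref{adler})
have $U,S\in I_\epsilon$ for all $t\le t_1$, their differences at $t_1$ satisfy}
\begin{equation}\label{cone}
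\delta x\,\delta w>0,\qquad\text{\emph{or equivalently}}\qquad
|\delta U|<|\delta S|\,.
\end{equation}
The two forms agree because $x$ increases with $\sigma$, $w$ decreases with
$\theta$, and $\delta U^2-\delta S^2=4\,\delta\theta\,\delta\sigma$. Both rays have
$|\sigma|\le\Delta/2+\epsilon<\pi/4$, so they stay in a compact part of $R<6m$,
where $g'>0$. Equations (\ref{xw}) and the mean value theorem give
\begin{equation}\label{diff}
\delta\dot x=A\,\delta w+B\,\delta x,\qquad \delta\dot w=C\,\delta x\,.
\end{equation}
Here $A$ and $C$ are bounded below by a positive constant, and
$|B|\le{\rm const}\cdot|H|$ is at most a constant plus an integrable function. If
(\ref{cone}) fails, label the rays so that $\delta x\le0\le\delta w$ at $t_1$. In
reversed time the system for $(-\delta x,\delta w)$ has positive off-diagonal
coefficients. Therefore $\delta x<0<\delta w$ for all $t<t_1$, and $\delta w$ grows
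towards the past. Since $\delta w$ is bounded, $\delta x$ is integrable on
$(-\infty,t_1]$. As $\delta x$ is also bounded, $B\,\delta x$ is integrable. But
$\int A\,\delta w\,dt$ diverges, so the first of Eqs.~(\ref{diff}) makes $\delta x$
unbounded. This contradiction proves (\ref{cone}).

The same argument run forward gives $\delta x\,\delta w<0$ for two distinct rays
that stay in the square for $t\ge t_1$. Two distinct trapped rays would satisfy
both inequalities, so uniqueness follows and the proof is complete.

The rotated copies of the trapped ray sweep out the timelike hypersurface
$R=R_{\rm ph}(t)$, and every null direction tangent to it belongs to one of them.
It is thus a photon surface in the sense of \cite{CVE}, and we call it the photon
sphere.

The bounds (\ref{Rbound}) cannot be improved. Let $H=H_+$ for $t<0$ and $H=H_-$ for
$t>0$. The ray with $U(0)=\beta_+$ and $S(0)=\beta_-$ has constant $U$ in the past
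and constant $S$ in the future, while the other phase stays in
$[\beta_-,\beta_+]$. It is trapped and attains the upper bound. The opposite step
attains the lower bound. The threshold $1/b_c$, which is the Nariai value, is also
optimal: for constant $H\ge1/b_c$ we have $\dot x\ge1+\cos\psi$, and no ray is
trapped.

Let us apply this to the singularities. For the scale factor (\ref{example}) with
$1<\eta<2$ one finds $\max|H|=(\eta-1)^{(\eta-1)/\eta}/T<1/T$. The photon sphere of
this model therefore exists at all times if $T\ge\sqrt{27}\,m$, and is unique if
$T\ge\sqrt{54}\,m$. Next, let $H$ be locally integrable and bounded outside a finite
time interval, as for a Type III event. Choosing $H_\pm=\pm1/(2b_c)$ gives
$\beta_\pm\to\pm\pi/6$ as $m\to0$. For small enough $m$ there is again a unique
photon sphere, although $\chi\to-\infty$ at every radius where $H$ diverges. So even
a negative $\chi$ does not signal the loss of the photon sphere.

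We can also compute how far the photon sphere moves. Let $H$ be bounded, with
\begin{equation}
H(t)=H_s+\left(A_\pm+o(1)\right)|t-t_s|^{\eta-1}\quad\text{as}\quad t\to t_s^\pm,
\qquad \eta>1\,,
\end{equation}
and let $m\to0$ with $H(t)$ fixed. By (\ref{adler}), $Y=\sin U$ obeys
$\dot Y=k(h-Y)$, where $k=\kappa\cos U$. On the trapped ray $U$ and $S$ are $O(m)$,
so $b_ck=1+O(m)$ uniformly in time. Since $Y$ is bounded,
\begin{equation}
Y(t_s)-b_cH_s=b_c\int_{-\infty}^{t_s}\left[H(t)-H_s\right]k(t)\,
e^{-\int_t^{t_s}k}\,dt=\left(A_-\Gamma(\eta)+o(1)\right)b_c^{\,\eta}\,.
\end{equation}
In the last step we put $t=t_s-b_c\tau$ and used dominated convergence, with the
global bound $|H-H_s|\le{\rm const}\cdot|t-t_s|^{\eta-1}$. The same formula holds
for $\sin S$ with $A_+$ in place of $A_-$. Now
$\sin U-\sin S=2\cos\theta\sin\sigma$, and (\ref{inverse}) gives
$R-3m=b_c\sigma/3+O(m\sigma^2)$. We conclude that
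\begin{equation}\label{response}
R_{\rm ph}(t_s)=3m+\frac{\Gamma(\eta)}{6}\,(A_--A_+)\,
\big(\sqrt{27}\,m\big)^{\eta+1}+o(m^{\eta+1})\,.
\end{equation}
For the model (\ref{example}) we have $A_\pm=\pm\eta/T^\eta$. To leading order, its
photon sphere at the singularity lies inside $3m$ by the amount
$\sqrt3\,m\,\Gamma(\eta+1)(\sqrt{27}\,m/T)^\eta$.

\section{The Shadow of McVittie Black Holes and Pressure Singularities}

We turn to the shadow in an expanding Universe, and assume from now on that
\begin{equation}\label{hyp2}
0\le H_-\le H(t)\le H_+<1/b_c\,,
\end{equation}
so that $\beta_\pm=\arcsin(b_cH_\pm)$. Any number of pressure singularities is
allowed. We place a comoving observer at $(t_O,R_O)$ with
$\alpha_0(R_O)+\beta_+<\pi$. This says that $R_O$ exceeds the black hole horizon
radius of the Schwarzschild--de Sitter metric with Hubble rate $H_+$, and it holds
for every $R_O\ge3m$. Let $R_c$ be the cosmological horizon radius of that metric,
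at which $\sigma=\pi/2-\beta_+$. We call a direction on the sky \emph{dark} if the
ray, traced into the past, tends to $R=2m$. We call it \emph{bright} if the ray comes
from cosmological distances, in the sense that $\liminf_{t\to-\infty}R\ge R_c$. Our
second result is the following.

\emph{There is an angle $\alpha_{\rm sh}$ such that all directions with
$\psi<\alpha_{\rm sh}$ are dark, all directions with $\psi>\alpha_{\rm sh}$ are
bright, and the ray with $\psi=\alpha_{\rm sh}$ is past-trapped. It satisfies}
\begin{equation}\label{sandwich}
\arcsin\big(\sqrt{27}\,mH_-\big)\le\alpha_{\rm sh}-\alpha_0(R_O)\le
\arcsin\big(\sqrt{27}\,mH_+\big)\,.
\end{equation}
The two bounds are attained for constant $H=H_\pm$, where we recover the formula of
\cite{PTB}.

To prove this we first classify the rays reaching the observer. We have
$\dot x\ge-1$ and $\dot R\ge-1$, and $\dot w$ is bounded. A ray traced backward can
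therefore end at a finite time only at $R=2m$. In that case $\limsup U\le0$ at the
end point, with strict inequality if the ray is not radial. Otherwise the ray exists
for all past times and $R$ grows at most linearly, so that
\begin{equation}\label{kappadiv}
\int_{-\infty}^{t_O}\kappa\,dt=\infty\,.
\end{equation}
Recall also that $|U|,|S|<\pi$. There are three cases.
\begin{itemize}
\item Suppose that $U<\beta_-$ at some time $t\le t_O$. On $(-\pi,\beta_-)$ we have
$h-\sin U\ge\sin\beta_--\sin U>0$, so $U$ decreases towards the past. Either the ray
ends at $R=2m$, or (\ref{kappadiv}) forces $U\to-\pi$ and hence $\sigma\to-\pi/2$.
The direction is dark.

\item Suppose that $U>\beta_+$ at some time $t\le t_O$. On $(\beta_+,\pi-\beta_+)$ we
have $h-\sin U\le\sin\beta_+-\sin U<0$. Thus $U$ stays above a positive constant in
the past, and the ray does not end. By (\ref{kappadiv}), $\liminf U\ge\pi-\beta_+$,
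and so $\liminf\sigma\ge\pi/2-\beta_+$. The direction is bright.

\item Suppose that $\beta_-\le U\le\beta_+$ throughout the past. The ray is not
radial, since $\psi=0$ belongs to the first case and $\psi=\pi$ to the second. Hence
it does not end. If $S\ge\pi/2$ for all $t\le t_O$, then $\theta>0$ and
$\sigma\le\theta-\pi/2<0$. Equation (\ref{st}) would give
$\dot\theta\ge\cos^2\theta/b_c$, which drives $\theta$ below zero in the past. So
$S<\pi/2$ at some time. Before that time, (\ref{adler}) and (\ref{kappadiv}) show that
the distance of $S$ from $[\beta_-,\beta_+]$ tends to zero as $t\to-\infty$. The ray
is past-trapped, and for each $\epsilon>0$ it has $U,S\in I_\epsilon$ at all early
enough times.
\end{itemize}
The first two cases define disjoint, non-empty, relatively open subsets of $[0,\pi]$.
The third case must therefore occur, and in it (\ref{sandwich}) holds because
$U=\psi-\alpha_0$. By connectedness, it only remains to show that the third case occurs
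for a single angle. Step (c) is not enough for this, since $g'$ changes sign at
$R=6m$. We need one more fact.

(d) \emph{Two distinct non-radial rays that have $U=\beta_-$ at a common time $t_a$
never have the same radius at a later common time.} The rays with $U(t_a)=\beta_-$ form
a family labelled by $x(t_a)$, which ranges over an interval. They exist for all
$t\ge t_a$, because $\dot x\ge-1$ and $\dot R\le1+H_+R$, and they keep
$\beta_-\le U\le\beta_+$. Let $\xi$ and $\zeta$ be the derivatives of $x$ and $w$ with
respect to the label. We must show that $\xi$ stays positive. From (\ref{xw}),
\begin{equation}\label{jacobi}
\dot\xi=\frac{\zeta}{\cosh^2w}+Hbg\,\xi,\qquad \dot\zeta=g'\xi\,,
\end{equation}
and at $t_a$ we have $\xi=1$ and $\zeta=\kappa\cos\sigma\cosh w$. While $\xi>0$, define
\begin{equation}
q=\frac{\zeta}{\xi}+g_+\sinh w\cosh w,\qquad g_+=\max(g,0)\,.
\end{equation}
Initially $q=\kappa\cos\sigma\cosh w$ if $g\le0$, and $q=\kappa\cos\beta_-\cosh^2w$ if
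$g>0$. Both are positive. Differentiating with (\ref{xw}) and (\ref{jacobi}), we get
almost everywhere
\begin{equation}\label{riccati}
\dot q=P+q\left(2g_+\tanh w-Hbg-\frac{q}{\cosh^2w}\right),\qquad
P=\begin{cases}g', & g\le0,\\ (g'+g^2)(1+Hb\tanh w)\cosh^2w, & g>0.\end{cases}
\end{equation}
If $g\le0$, then $R\le3m$ and $P>0$ by (\ref{g}). If $g>0$, then $\sigma>0$, and
$U<\pi/2$ implies $\sin\theta<\cos\sigma$. Since $0\le h<1$, we obtain
$1+Hb\tanh w=1-h\sin\theta/\cos\sigma>0$, so again $P>0$. Therefore $q$ stays positive.
This bounds $\zeta/\xi$, and with it $\dot\xi/\xi$, from below on bounded time
intervals. Hence $\xi$ cannot reach zero, and (d) is proved.

Now suppose that two distinct rays of the third kind meet at $(t_O,R_O)$. Choose a small
$\epsilon>0$ with $\Delta+2\epsilon<\pi/2$, and a time $t_1<t_O$ up to which both have
$U,S\in I_\epsilon$. For each of the two rays and each $t_a<t_1$, step (a) gives an
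auxiliary ray in the square with $U(t_a)=\beta_-$ and with the same value of $S(t_1)$.
Along a sequence $t_a\to-\infty$, the auxiliary rays converge to rays that lie in the
square for all $t\le t_1$. By (\ref{cone}) these limits are the two original rays, as
$\delta S(t_1)=0$. Continuous dependence extends the convergence to all later times.

By (d), the difference $\delta x$ within each auxiliary pair has a fixed sign. Hence
$\delta x$ does not change sign for the original pair. However, this pair has
$\delta x=0$ and $\delta w\neq0$ at $t_O$, so the first of Eqs.~(\ref{diff}), in which
$A>0$ at any radius, shows that $\delta x$ changes sign there. This contradiction
completes the proof.

The shadow is thus a single round disk before, during and after a pressure singularity.
We now determine its size much more precisely. For any $(t,R)$, define the emission time
$t_e$ and the redshift $z$ of the homogeneous background by
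\begin{equation}\label{zdef}
R=a(t)\int_{t_e}^t\frac{d\tau}{a(\tau)},\qquad
z=\frac{a(t)}{a(t_e)}-1=a(t)\int_{t_e}^t\frac{H(\tau)}{a(\tau)}\,d\tau\,.
\end{equation}
The time $t_e$ exists because $a$ is non-decreasing. Our third result is the following.

\emph{Let $H$ be continuous and satisfy (\ref{hyp2}) with $b_cH_+\le1/10$. For
$R_O\ge6m$, and with $z$ evaluated at $(t_O,R_O)$,}
\begin{equation}\label{error}
\left|\alpha_{\rm sh}-\alpha_0(R_O)-\arcsin\frac{\sqrt{27}\,m\,z}{R_O}\right|
\le22\,m\,(H_+-H_-)\,\ln\!\left(\frac{R_O}{4m}\right)\sin\alpha_{\rm sh}\,.
\end{equation}

To prove it, we compare $y=\sin U/b_c$ with $\bar y=z/R$ along the ray that forms the
edge of the shadow. Both lie in $[H_-,H_+]$, the first by (\ref{Ubound}) and the second by
(\ref{zdef}). Put $H_e=H(t_e)$ and
\begin{equation}
W=1+HR-\dot R=1-f\cos\psi+HR\,(1-\sqrt f)\ge0\,.
\end{equation}
Differentiating (\ref{zdef}) gives $\dot t_e=W/(1+z)$ and $\dot z=H(1+z)-H_eW$. With
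$k=\kappa\cos U$ as before, we have
\begin{equation}
\dot y=k\,(H-y),\qquad \dot{\bar y}=\frac{H-\bar y-W(H_e-\bar y)}{R}\,.
\end{equation}
Since $kR<1$, the difference $e=y-\bar y$ satisfies
\begin{equation}
\frac{d|e|}{dt}\le-k|e|+(H_+-H_-)\,\frac{1-kR+W}{R}\,.
\end{equation}
By (\ref{flow}) we have $d\ln\sin\psi/dt=-g\cos\psi$, while
$k-g\cos\psi=\kappa\sin\alpha_0\sin\psi\ge0$. It follows that
\begin{equation}\label{gronwall}
\frac{d}{dt}\frac{|e|}{\sin\psi}\le(H_+-H_-)\frac{Q}{R},\qquad
Q=\frac{1-kR+W}{\sin\psi}\,.
\end{equation}
For $R\ge6m$ we have $f\ge2/3$, $0\le U\le\arcsin(1/10)$ and
$\psi=\alpha_0+U\le0.8856$. Therefore $\sin\psi\ge\sin U$ and
$\sin\psi\ge\sin\alpha_0\ge\sqrt{18}\,m/R$. Using also $1-kR\le3m/R+1-\cos U$, we find
\begin{align}
Q&\le\frac{5}{\sqrt{18}}+\tan\frac U2+\tan\frac\psi2
+\frac{2HR}{\sqrt{18}\,(1+\sqrt{2/3})}\le1.71+0.26\,HR\,,\\
\dot R&=f\cos\psi+\sqrt f\,HR\ge0.42+0.81\,HR\,.
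\end{align}
In particular $Q\le4.1\,\dot R$. The ray has $R<6m$ in the far past, so it reaches
$R=6m$ exactly once, and there $|e|/\sin\psi\le\sqrt2\,(H_+-H_-)$. Integrating
(\ref{gronwall}) from that point to the observer gives
\begin{equation}
|e(t_O)|\le(H_+-H_-)\left[\sqrt2+4.1\ln\frac{R_O}{6m}\right]\sin\alpha_{\rm sh}\,.
\end{equation}
The left-hand side of (\ref{error}) equals $|\arcsin(b_cy)-\arcsin(b_c\bar y)|$, which is
at most $b_c|e|/\cos\beta_+\le5.23\,m|e|$. As $5.23\times4.1<22$ and
$5.23\sqrt2<22\ln(3/2)$, the estimate (\ref{error}) follows.

Replacing the arcsine in (\ref{error}) by its argument gives the composite formula of
\cite{TB}. For $R_O\gg m$ it reduces to the formula
$\alpha_{\rm sh}\simeq\sqrt{27}\,m/D_A$ of \cite{BT}, where $D_A=R_O/(1+z)$ is the angular
diameter distance. These two steps add relative errors of order $m^2H_+^2$ and $m/R_O$.
Both formulas are thereby proved, with errors that do not depend on how violently the
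pressure diverges.

For the scenario of \cite{OO2}, take $m=10^{10}M_\odot$ and $R_O=43\,$Mpc, which
corresponds to $z\simeq0.01$. Allow $H$ to vary by as much as
$70\,{\rm km\,s^{-1}Mpc^{-1}}$, so that $m(H_+-H_-)\simeq1.1\times10^{-13}$. By
(\ref{Rbound}), the radius of the photon sphere differs from $3m$ by a fraction smaller than
$2\times10^{-13}$. The right-hand side of (\ref{error}) is below
$6\times10^{-11}\alpha_{\rm sh}$. Two such expansion histories that assign the same redshift
to $R_O$, one singular and one smooth, thus give shadows whose radii agree to about one part
in $10^{10}$.

In a Big Bang model the assumption (\ref{hyp2}) fails at very early times, and all rays
ultimately originate at $R=2m$ \cite{Nolan}. If (\ref{hyp2}) holds only on an interval
$[t_i,t_O]$ with $t_i\le t_e$, the results above apply to every continuation of $H$ that
obeys their hypotheses, and $z$ does not depend on the continuation. There is also a version
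of (\ref{sandwich}) that needs no continuation. Take any ray with $|U|\le\pi/2$ at some time
in $[t_i,t_O]$, for instance at a moment when $R=3m$ or $\psi=\pi/2$. This inequality is then
preserved. By (\ref{adler}) and the formula for a difference of sines, the distance $d$ of $U$
from $[\beta_-,\beta_+]$ obeys $\dot d\le-(2/\pi)\cos(\pi/4+\beta_+/2)\,\kappa\,d$. Also
$\kappa\ge(\sqrt3/2)\,\dot\varphi$, because $(R+6m)(R-2m)\le4R^2/3$. If the ray turns through
a further angle $\Phi$ before it is observed, then
\begin{equation}\label{rings}
{\rm dist}\big(\psi-\alpha_0(R_O),[\beta_-,\beta_+]\big)\le\pi e^{-\lambda\Phi},\qquad
\lambda=\frac{\sqrt3}{\pi}\cos\left(\frac\pi4+\frac{\beta_+}{2}\right).
\end{equation}
The higher-order photon rings therefore approach the range (\ref{sandwich}) exponentially
fast, whatever happened before $t_i$.

\section{Future Perspectives}

We have shown that the photon sphere and the shadow of a McVittie black hole are controlled by
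the range of the Hubble rate, however irregular its time dependence. A pressure singularity
displaces the photon sphere according to (\ref{response}) and does not remove it. Up to the
error (\ref{error}), it enters the shadow only through the relation between distance and
redshift. A sample of shadows with known masses could measure that relation, but within this
model it would contain no separate population of dissimilar donuts.

A transition that changes the gravitational mass itself, such as a change of Newton's constant
\cite{Marra}, is a different matter, and our equations can be used to study it. Replace $m$ in
(\ref{metric}) by a bounded, positive, absolutely continuous function $M(t)$, as in the
generalized McVittie metrics \cite{FJ}. The result is $(M/m)^2$ times a McVittie metric of mass
$m$, with time $\int m\,dt/M$ and scale factor $ma/M$. Light rays and angles are conformally
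invariant. Hence (\ref{adler}) holds in the new time with $h=\sqrt{27}\,(MH-\dot M)$, and with
$mR/M$ in place of $R$. The bounds (\ref{Rbound}) and (\ref{sandwich}) carry over whenever this
$h$ meets their hypotheses.

Several questions remain open. We have not decided whether the photon sphere is unique when $H$
changes sign and $\Delta\ge\pi/2$. For contracting phases and Type III events we have bounded
the directions of past-trapped rays by (\ref{Ubound}), but we have not proved that the shadow has
a single edge. Rotation and spatial curvature are not covered. Finally, our results concern the
geometry of light rays, and the response of the emitting plasma to a pressure singularity would
need a separate study.

\begin{thebibliography}{99}

\bibitem{Planck} N.~Aghanim {\it et al.} [Planck], Astron. Astrophys. {\bf 641} (2020) A6.

\bibitem{Riess} A.~G.~Riess {\it et al.}, Astrophys. J. Lett. {\bf 908} (2021) L6.

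\bibitem{Marra} V.~Marra and L.~Perivolaropoulos, Phys. Rev. D {\bf 104} (2021) L021303.

\bibitem{PS} L.~Perivolaropoulos and F.~Skara, Phys. Rev. D {\bf 104} (2021) 123511.

\bibitem{OO1} S.~D.~Odintsov and V.~K.~Oikonomou, arXiv:2201.07647.

\bibitem{OO2} S.~D.~Odintsov and V.~K.~Oikonomou, EPL {\bf 139} (2022) 59003, arXiv:2208.07972.

\bibitem{OTR} V.~K.~Oikonomou, P.~Tsyba and O.~Razina, arXiv:2209.04669.

\bibitem{McV} G.~C.~McVittie, Mon. Not. Roy. Astron. Soc. {\bf 93} (1933) 325.

\bibitem{KKM} N.~Kaloper, M.~Kleban and D.~Martin, Phys. Rev. D {\bf 81} (2010) 104044.

\bibitem{Lake} K.~Lake and M.~Abdelqader, Phys. Rev. D {\bf 84} (2011) 044045.

\bibitem{Nolan} B.~C.~Nolan, Class. Quant. Grav. {\bf 31} (2014) 235008, arXiv:1408.0044.

\bibitem{Perez} D.~P\'erez, G.~E.~Romero, L.~Combi and E.~Guti\'errez, Class. Quant. Grav.
{\bf 36} (2019) 055002, arXiv:1901.09770.

\bibitem{Synge} J.~L.~Synge, Mon. Not. Roy. Astron. Soc. {\bf 131} (1966) 463.

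\bibitem{PTB} V.~Perlick, O.~Yu.~Tsupko and G.~S.~Bisnovatyi-Kogan, Phys. Rev. D {\bf 97} (2018)
104062.

\bibitem{BT} G.~S.~Bisnovatyi-Kogan and O.~Yu.~Tsupko, Phys. Rev. D {\bf 98} (2018) 084020.

\bibitem{TB} O.~Yu.~Tsupko and G.~S.~Bisnovatyi-Kogan, Int. J. Mod. Phys. D {\bf 29} (2020)
2050062, arXiv:1912.07495.

\bibitem{CVE} C.-M.~Claudel, K.~S.~Virbhadra and G.~F.~R.~Ellis, J. Math. Phys. {\bf 42} (2001)
818.

\bibitem{MCS} A.~K.~Mishra, S.~Chakraborty and S.~Sarkar, arXiv:1903.06376.

\bibitem{GL} R.~Giamb\`o and C.~Lucamarini, arXiv:2606.19809.

\bibitem{Koga} Y.~Koga, N.~Asaka, M.~Kimura and K.~Okabayashi, arXiv:2202.00201.

\bibitem{DRR} D.~D\'iaz-Guerra, \'A.~Rinc\'on and D.~Rubiera-Garcia, arXiv:2606.01916.

\bibitem{NOSS} S.~Nojiri, S.~D.~Odintsov, D.~S\'aez-Chill\'on G\'omez and \'A.~Salazar Cuadros,
arXiv:2608.15740.

\bibitem{NOT} S.~Nojiri, S.~D.~Odintsov and S.~Tsujikawa, Phys. Rev. D {\bf 71} (2005) 063004.

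\bibitem{Barrow} J.~D.~Barrow, Class. Quant. Grav. {\bf 21} (2004) L79.

\bibitem{FL} L.~Fern\'andez-Jambrina and R.~Lazkoz, Phys. Rev. D {\bf 70} (2004) 121503.

\bibitem{Adler} R.~Adler, Proc. IRE {\bf 34} (1946) 351.

\bibitem{FJ} V.~Faraoni and A.~Jacques, Phys. Rev. D {\bf 76} (2007) 063510.

\end{thebibliography}

\end{document}
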